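\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{note}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}(0,1)}

\begin{document}

\title{Maximum Multiplexing Gain of Multi-hop Cooperative Networks:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sreeram, Birenjith and Kumar showed that the maximum multiplexing gain
(MMG) of a full-duplex multi-antenna relay network equals its min-cut
rank, and that linear relay operations independent of the fading achieve
it. This paper gives a short, self-contained proof of that theorem and of
its multi-cast version, for arbitrary networks, cycles included.

The proof rests on one observation: a generic relay transmission can be
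handed over either to the source or to the sink without changing the
end-to-end rank. Once all transmissions are handed over, only cut matrices
remain. Thus a network with $m$ relays and min-cut rank $k$ carries
$k(N-m)$ symbols in $N$ slots. Uncoded QAM with a zero-forcing receiver
turns this rank into multiplexing gain. No flow theorem, deterministic
capacity theorem or coding theorem is used.
\end{abstract}

\section{Introduction}

The MMG of a slow-fading network is the end-point of its
diversity-multiplexing tradeoff (DMT)~\cite{ZT} at which the diversity
falls to zero. Each cut gives an upper bound on it. The substance of the
theorem considered here is that linear relaying meets the least of these
bounds.

\subsection{Prior Work}

\subsubsection{Fading Networks}
The theorem is due to Sreeram, Birenjith and
Kumar~\cite[Thms.~III.4 and III.8]{SBK}. They pass to a network over a
finite field, invoke the capacity theorem of Avestimehr, Diggavi and
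Tse~\cite{ADT}, expurgate the resulting code, and lift the relay matrices
to $\mathbb{C}$. Further results on colored noise and on polynomials in
Gaussian variables convert rank into multiplexing gain.

Oveis Gharan and Khandani~\cite{OK} give a graph-theoretic proof for the
ergodic multiplexing gain, when any two nodes are either fully connected
or disconnected. They apply the Ford--Fulkerson theorem to an auxiliary
graph, convert its minimum cut into a vertex cut, and then extend from
layered to general networks. The passage from rank to multiplexing gain is
quoted from~\cite{SBK}.

\subsubsection{Capacity}
Combinatorial proofs of the deterministic capacity theorem for layered
networks appear in~\cite{EF,YS}. The constant-gap results of~\cite{ADT}
also yield the value of the MMG, but with relays that quantize and
re-encode.

\subsubsection{Algebraic Methods}
Koetter and M\'edard~\cite{KM} treat relay coefficients as indeterminates.
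Park and Sahai~\cite{PS} prove that the generic transfer function of a
linear time-invariant network has the min-cut rank. They first
``linearize'' the network into an equivalent single-hop network, and then
prove by induction a rank formula that goes back to Anderson and
Clements~\cite{AC}. Weaver~\cite{Wea} discusses related linear versions of
Menger's theorem.

\subsection{Setting and Channel Model}

\subsubsection{Network Representation}
The nodes are a source $S$, a sink $D$ and $m$ relays, each with finitely
many antennas. An arbitrary set of directed edges joins antennas of
distinct nodes. The edges carry i.i.d.\ $\CN$ coefficients, which stay
fixed during transmission and are collected in a vector $h$. In slot $t$,
node $v$ sends $x_v(t)$ and receives
\begin{equation}\label{eq:channel}
 y_v(t)=\sum_u H_{vu}\,x_u(t)+z_v(t).
\end{equation}
Here $H_{vu}$ holds the coefficients of the edges from $u$ to $v$, with
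zeros where there is no edge. We write $y_v^{t}$ for the column stacking
$y_v(1),\dots,y_v(t)$, and likewise for other signals.

A \emph{cut} is a set $\Omega$ of nodes that contains $S$ but not $D$. Its
matrix is $H_\Omega=(H_{vu})_{v\notin\Omega,\,u\in\Omega}$. The rank of a
matrix of polynomials always means its rank over the field of rational
functions, that is, the size of its largest minor that is not identically
zero. This is the structural rank of~\cite{SBK}. The \emph{min-cut rank}
is
\[
 k=\min_\Omega\rank H_\Omega .
\]

\subsubsection{Assumptions}
\begin{enumerate}
\item The noise samples are i.i.d.\ $\CN$, independent of $h$ and of the
message.
\item Relays are full-duplex and causal: $x_v(t)$ may use $y_v^{t-1}$.
\item Each node has average power at most $\rho$ per slot.
\item The sink knows the coefficients upstream of it. Our protocol needs
no channel knowledge elsewhere.
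\end{enumerate}

\subsection{Results}

We prove the following.
\begin{enumerate}
\item In $N$ slots, generic linear relays induce a channel of rank at
least $k(N-m)$ (Proposition~\ref{prop:rank}).
\item The MMG equals $k$ and is achieved by linear relay maps that do not
depend on $h$ (Theorem~\ref{thm:main}).
\item The same holds for multi-casting (Theorem~\ref{thm:multi}).
\end{enumerate}
We regard 2) as the main theorem of~\cite{SBK}. The other end-point of the
DMT already has a short proof there, and we do not revisit it.

\subsection{Relation to Existing Literature}

\begin{enumerate}
\item \emph{Ideas that are borrowed.}
Lemma~\ref{lem:free}, and its use on one free block at a time, come
from~\cite{AC,PS}. Unfolding a network in time and comparing the unfolded
cuts with the original ones is the method of~\cite{ACLY,ADT}, to which our
count of nested cuts belongs. Multiplying determinants to serve several
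sinks is from~\cite{KM}. Lemmas~\ref{lem:cut} and~\ref{lem:small} are
standard. All three lemmas are proved below.

\item \emph{What is simpler.}
We apply Lemma~\ref{lem:free} directly to individual transmissions. A
transmission cannot influence the samples from which it is computed, so
the induced matrix is already affine in each relay matrix, even in a
network with cycles. This removes the linearization, the matrix inverses
and the $z$-transforms of~\cite{PS}. It also removes the flow theorem, the
auxiliary graph and the separate layered case of~\cite{OK}, and the whole
finite-field argument of~\cite{SBK}. Finally, we bound the error
probability of an uncoded scheme directly, so neither noise whitening nor
a space-time code is needed.

\item \emph{What is not simpler.}
The protocol of~\cite{OK} only forwards the latest sample. Ours, like that
of~\cite{SBK}, applies matrices to stored samples.
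\end{enumerate}

\subsection{Outline}

Section~\ref{sec:basic} states three lemmas, and Section~\ref{sec:main}
proves the theorems. Appendices~\ref{app:cut} and~\ref{app:small} contain
the proofs of the two standard lemmas. Appendix~\ref{app:blt}, which is
independent of the rest, gives a brief proof of the bound for triangular
matrices in~\cite{SBK}.

\section{Basic Results}\label{sec:basic}

\subsection{Background}

Logarithms are to base $2$. The DMT $d(r)$ is the supremum of those
$\delta\ge0$ for which there are schemes of rate at least $r\log\rho$ bits
per slot and error probability $P_e=O(\rho^{-\delta})$ as
$\rho\to\infty$. The MMG $r_{\max}$ is the supremum of the $r>0$ with
$d(r)>0$, and is $0$ if there are none. Defining $d(r)$ by outage instead
gives the same MMG; see Remark~\ref{rem:outage}.

\begin{lem}[Cut-set bound]\label{lem:cut}
If $r>k$, then schemes of rate at least $r\log\rho$ have
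$\liminf_{\rho\to\infty}P_e\ge1-k/r$, even if every node knows $h$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:cut}.
\end{proof}

\subsection{Rank of a Matrix with a Free Block}

\begin{lem}\label{lem:free}
Let $P,Q,R$ be matrices over a field, and let the entries of $A$ be
distinct new indeterminates. Then $M=P+QAR$ has the same rank as at least
one of
\[
 \begin{bmatrix}P&Q\end{bmatrix},\qquad
 \begin{bmatrix}P\\R\end{bmatrix}.
\]
\end{lem}
\begin{proof}
Replacing $P$ by $M$ in these two matrices is a column operation and a row
operation, respectively, and preserves their ranks. So if the lemma fails,
some column $q_i$ of $Q$ lies outside the column space of $M$, and some
row $r_j$ of $R$ lies outside its row space. Choose $w$ with $Mw=0$ and
$r_jw=1$. The column space of $M'=M+q_ir_j$ contains $M'w=q_i$, and hence
also the columns of $M$. Thus $\rank M'>\rank M$. But $M'$ is just $M$
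with $A_{ij}$ replaced by $A_{ij}+1$, and this change of variable does not
affect which minors vanish identically.
\end{proof}

\subsection{Small Values of a Polynomial}

\begin{lem}\label{lem:small}
For every non-zero complex polynomial $p$ in $h$ there are $C,\gamma>0$
such that $\Pr\{|p(h)|\le\delta\}\le C\delta^{\gamma}$ for all $\delta>0$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:small}.
\end{proof}

\section{Maximum Multiplexing Gain equals Minimum Rank}\label{sec:main}

\begin{thm}\label{thm:main}
Every full-duplex network as above has $r_{\max}=k$. This gain is achieved
with linear transformations at the relays that do not depend on the
channel realization.
\end{thm}

Lemma~\ref{lem:cut} is the converse. For achievability, we first bound the
rank of the induced channel and then send QAM symbols through it.

\subsection{Rank of the Induced Channel}

Operate the network for $N$ slots. The sink is silent, and relay $v$ sends
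\begin{equation}\label{eq:relay}
 x_v(t)=A_{v,t}\,y_v^{t-1},\qquad 1\le t\le N,
\end{equation}
which means $x_v(1)=0$ when $t=1$. Solve \eqref{eq:channel} and
\eqref{eq:relay} slot by slot. Every signal is then a linear combination
of source symbols and noise samples, whose coefficients are polynomials in
$h$ and in the entries of the $A_{v,t}$. In particular, without noise,
$y_D^N=Fx_S^N$ for a polynomial matrix $F$.

\begin{prop}\label{prop:rank}
If the entries of $h$ and of all the $A_{v,t}$ are distinct
indeterminates, then $\rank F\ge k(N-m)$.
\end{prop}

\begin{proof}
Set the noise to zero, and view the network as a linear system with input
$x_S^N$ and output $y_D^N$. The equation \eqref{eq:relay} for a pair
$(v,t)$ can be removed from the system in two ways:
\begin{itemize}
\item \emph{hand it to the source:} make $x_v(t)$ an additional input;
\item \emph{hand it to the sink:} set $x_v(t)=0$ and make $y_v^{t-1}$ an
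additional output.
\end{itemize}

\emph{Step 1: All pairs can be handed over without changing the rank.}
Suppose that some pairs have been handed over. Let $\xi$ be the current
input vector, and take a remaining pair $(v,t)$. If $x_v(t)$ is regarded
as a free variable, the current output is $P\xi+Qx_v(t)$. By causality
$y_v^{t-1}$ does not depend on $x_v(t)$, so $y_v^{t-1}=R\xi$. None of
$P,Q,R$ involves $A_{v,t}$, and the current transfer matrix is
$P+QA_{v,t}R$. Handing $(v,t)$ to the source changes it to
$[\,P\ \ Q\,]$, and handing it to the sink changes it to
$\left[\begin{smallmatrix}P\\R\end{smallmatrix}\right]$. By
Lemma~\ref{lem:free}, one of these choices preserves the rank. Make that
choice, and continue until no pair remains.

\emph{Step 2: What remains has rank at least $k(N-m)$.}
Every transmitted vector is now an input or zero. Hence the transfer
matrix is block diagonal, with one block for each slot, once its rows and
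columns are ordered by time. For $0\le t\le N$, let $\Omega_t$ consist of
$S$ and those relays $v$ for which all pairs $(v,t')$ with $t'>t$ went to
the source. These sets are cuts, and
\[
 \Omega_0\subseteq\Omega_1\subseteq\dots\subseteq\Omega_N .
\]
If $u\in\Omega_{t-1}$, then $x_u(t)$ is an input. If $v\notin\Omega_t$,
then $y_v(t)$ is an output, because either $v=D$ or some $(v,t')$ with
$t'>t$ went to the sink. So whenever $\Omega_{t-1}=\Omega_t$, the block of
slot $t$ contains $H_{\Omega_t}$ and has rank at least $k$. There are only
$m$ relays, so $\Omega_{t-1}\ne\Omega_t$ for at most $m$ values of $t$.
\end{proof}

\subsection{From Rank to Multiplexing Gain}\label{sec:qam}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<r<k$; we must achieve $d(r)>0$. Choose $N>m$ and
$0<\epsilon<1/6$ such that $n=k(N-m)$ satisfies $(1-6\epsilon)n/N>r$.
By Proposition~\ref{prop:rank}, $F$ has an $n\times n$ submatrix $G$ whose
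determinant is a non-zero polynomial. Fix numerical values of the
$A_{v,t}$ for which it remains a non-zero polynomial in $h$. These values
depend on neither $h$ nor $\rho$.

The source places a vector $x\in\mathbb{C}^n$ in the positions given by
the columns of $G$, and zeros elsewhere. The entries of $x$ are taken from
the QAM constellation
\[
 \rho^{2\epsilon}\{a+ib:\ a,b=0,\dots,L-1\},\quad
 L=\lfloor\rho^{1/2-3\epsilon}\rfloor .
\]
For large $\rho$, the rate $(n/N)\log L^2$ exceeds $r\log\rho$. Since
$\|x\|^2\le2n\rho^{1-2\epsilon}$ and polynomials in $h$ have finite second
moments, every node has average power $O(\rho^{1-2\epsilon})$. The power
constraint therefore holds for large $\rho$.

In the positions given by the rows of $G$, the sink observes $y=Gx+w$,
where $w$ is a combination of noise samples with coefficients polynomial
in $h$. It rounds
\[
 G^{-1}y=x+\frac{\adj(G)\,w}{\det G}
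\]
to the nearest constellation point in each coordinate. The result is $x$
unless
\[
 |\det G|\le\rho^{-\epsilon}\quad\text{or}\quad
 \|\adj(G)\,w\|\ge\tfrac12\rho^{\epsilon}.
\]
The first event has probability $O(\rho^{-\gamma\epsilon})$ by
Lemma~\ref{lem:small}. The second has probability $O(\rho^{-2\epsilon})$
by Markov's inequality, since $\E\|\adj(G)\,w\|^2$ is finite and does not
depend on $\rho$. Hence $d(r)\ge\epsilon\min(\gamma,2)>0$.
\end{proof}

\subsection{MMG for Multi-casting}

Now suppose that sinks $D_1,\dots,D_J$ must all decode the message. Let
$k_j$ be the min-cut rank between $S$ and $D_j$, with all other nodes
counted as relays.

\begin{thm}\label{thm:multi}
The multi-cast MMG is $k=\min_jk_j$. It is achieved with linear
transformations at the relays that do not depend on the channel
realization.
\end{thm}
\begin{proof}
Lemma~\ref{lem:cut}, applied to each sink, gives the converse. For
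achievability, let $m+2$ be the number of nodes, and choose $N,n,\epsilon$
as before. Let every node other than $S$ follow \eqref{eq:relay}, and let
$F_j$ be the matrix induced at $D_j$. Setting the matrices of $D_j$ itself
to zero cannot raise the rank, so $\rank F_j\ge n$ by
Proposition~\ref{prop:rank}.

Let the source send $Bx$, where $B$ has $n$ columns of new indeterminates.
Since $B$ can be specialized to select any $n$ columns of $F_j$, the
matrix $F_jB$ has an $n\times n$ submatrix $G_j$ with $\det G_j\ne0$. Fix
$B$ and the $A_{v,t}$ so that $\prod_j\det G_j$ remains a non-zero
polynomial in $h$. The argument of Section~\ref{sec:qam} now applies at
each sink, and a union bound over the sinks completes the proof.
\end{proof}

\begin{note}[Outage]\label{rem:outage}
Let $I(h)$ be the mutual information between the source's input and a
sink's observations at the realization $h$. Outage is the event
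$I(h)<Nr\log\rho$. For $r<k$, use the scheme above with rate at least
$r'\log\rho$, where $r<r'<k$. By Fano's inequality, its conditional error
probability at any $h$ in outage is at least $1-r/r'-o(1)$. The outage
probability is thus $O(P_e)$, and has a positive exponent. For $r>k$,
inequality \eqref{eq:cut} below and Markov's inequality show that every
protocol has outage probability at least $1-k/r-o(1)$.
\end{note}

\begin{note}[Peak power]
The conclusion survives a strict limit $\|x_v(t)\|^2\le\rho$. Let a relay
stay silent whenever \eqref{eq:relay} would violate the limit. By Markov's
inequality this happens with probability $O(\rho^{-2\epsilon})$, which can
be added to $P_e$.
\end{note}

\begin{note}[Sharpness]
Proposition~\ref{prop:rank} is exact for a line of $m$ single-antenna
relays and $N\ge m$. There $k=1$, and only the first $N-m$ source symbols
can reach the sink in time.
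\end{note}

\appendices

\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}

This is the usual cut-set argument~\cite{CT}. Take a cut with
$\rank H_\Omega=k$ and a scheme on $N$ slots with uniform message $W$. Let
$Y(t)$ collect the vectors received outside $\Omega$, let $z(t)$ be the
noise in them, and let $x_\Omega(t)$ collect the vectors sent inside
$\Omega$. Put $\pi_t(h)=\E[\|x_\Omega(t)\|^2\mid h]$.

The vectors sent outside $\Omega$ in slot $t$ are determined by $h$ and
$Y^{t-1}$, so they can be subtracted from $Y(t)$. (Any randomness used by
those nodes can be conditioned on together with $h$.) Also, $z(t)$ is
independent of $(W,h,Y^{t-1},x_\Omega(t))$. Therefore
\begin{align*}
 I(W;Y(t)\mid Y^{t-1},h)
 &\le I\bigl(x_\Omega(t);H_\Omega x_\Omega(t)+z(t)\mid h\bigr)\\
 &\le k\,\E\log\bigl(1+\|H_\Omega\|^2\pi_t(h)\bigr).
\end{align*}
The last line is the Gaussian $\log\det$ bound for a matrix with at most
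$k$ non-zero singular values. Now sum over $t$, use
$1+ab\le(1+a)(1+b)$, and apply Jensen's inequality with
$\frac1N\sum_t\E\pi_t\le(m+1)\rho$. This gives
\begin{equation}\label{eq:cut}
 I(W;Y^N\mid h)\le N\bigl(k\log\rho+O(1)\bigr),
\end{equation}
where the $O(1)$ term depends only on the network. The same calculation
applies when $W$ is the source's random input. By Fano's inequality, the
left side of \eqref{eq:cut} is at least $(1-P_e)Nr\log\rho-1$, and the
lemma follows.\hfill$\square$

\section{Proof of Lemma~\ref{lem:small}}\label{app:small}

The case of constant $p$ is clear. Otherwise, let $p$ have degree
$e\ge1$, and choose a unit vector $u$ at which its homogeneous part of
degree $e$ takes a value $a\ne0$. Write $h=gu+h'$ with $h'\perp u$. Then
$g$ is $\CN$ and independent of $h'$. For fixed $h'$ we can factor
\[
 p(gu+h')=a\prod_{j=1}^{e}(g-\alpha_j).
\]
So $|p(h)|\le\delta$ forces $g$ into one of $e$ discs of radius
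$(\delta/|a|)^{1/e}$. As the density of $g$ is at most $1/\pi$, this has
probability at most $e(\delta/|a|)^{2/e}$.\hfill$\square$

\section{Block-Lower-Triangular Matrices}\label{app:blt}

Let $T$ be a random block matrix with $T_{ij}=0$ unless
$0\le i-j\le\ell$. Let $T^{(0)}$ and $T^{(\ell)}$ retain only the blocks
with $i-j=0$ and $i-j=\ell$, respectively. Write $d_T(r)$ for the exponent
of the outage event $\det(I+\rho TT^\dagger)<\rho^r$. Theorem~II.12
of~\cite{SBK} states that $d_T\ge\max(d_{T^{(0)}},d_{T^{(\ell)}})$, and
that $d_T\ge d_{T^{(0)}}+d_{T^{(\ell)}}$ when $T^{(0)}$ and $T^{(\ell)}$
are independent.

To see this, expand in principal minors and use the Cauchy--Binet formula:
\[
 \det(I+\rho TT^\dagger)
 =\sum_{|\alpha|=|\beta|}\rho^{|\alpha|}\,|\det T_{\alpha\beta}|^2 ,
\]
where $\alpha$ and $\beta$ range over sets of rows and of columns. A
non-zero minor of $T^{(0)}$ or $T^{(\ell)}$ takes equally many rows and
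columns from each retained block. The corresponding submatrix of $T$ is
then block triangular with the same square diagonal blocks, so it has the
same determinant. Hence the sum for $T$ dominates the sums for $T^{(0)}$
and $T^{(\ell)}$ term by term. Outage of $T$ thus implies outage of both,
which gives both bounds.\hfill$\square$

\end{document}
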